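\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dep}{depth}

\title{The growth constant of planar graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

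\begin{document}

\begin{abstract}
We prove that the growth constant of labelled planar graphs of treewidth at most $k$ differs from that of all planar graphs by a quantity of exact order $k^{-4}$. It follows that forbidding any planar minor with $h$ vertices lowers the growth constant by at least a constant times $h^{-4}$, and we show that this order is attained.

The proof first treats planar maps weighted by vertices and faces. Its main step compares two mean distances, both computed from Motzkin walks, which would be close to each other if maps had small treewidth. A transfer principle, which loses only constant factors, then carries the estimates from maps to graphs.
\end{abstract}

\maketitle

\section{Introduction}
We study how many planar graphs remain once a minor is forbidden. Graphs are simple and labelled. The \emph{growth constant} of a class with $g_n$ graphs on the vertex set $\{1,\dots,n\}$ is $\limsup_n (g_n/n!)^{1/n}$ (the rest of the terminology is fixed in Section~\ref{sec:def}). McDiarmid, Steger and Welsh~\cite{MSW} proved that, for planar graphs, this upper limit is a limit. Building on Tutte's enumeration of maps~\cite{Tut63} and on the count of $2$-connected planar graphs by Bender, Gao and Wormald~\cite{BGW}, Gim\'enez and Noy then obtained the following estimate.

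\begin{theorem}[Gim\'enez and Noy~\cite{GN}]\label{thm:GN}
The number of planar graphs and the number of connected planar graphs on $n$ vertices are each equivalent to a positive constant times $n^{-7/2}\gamma^n n!$, where $\gamma\approx 27.2269$.
\end{theorem}

By the grid theorem (see~\cite{RST}), every proper minor-closed subclass of the planar graphs has bounded treewidth. The basic examples are therefore the planar graphs of treewidth at most $k$, whose growth constant we denote by $\gamma_k$. For a planar graph $H$, we likewise write $\gamma_H$ for the growth constant of planar graphs with no $H$ minor. Forests give $\gamma_1=e$, series-parallel graphs give $\gamma_2\approx 9.07$~\cite{BGKN}, and $\gamma_H$ has been computed for several small graphs $H$~\cite{GNR}. For large excluded minors, the following qualitative result is a special case of the work of Bernardi, Noy and Welsh.

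\begin{theorem}[Bernardi, Noy and Welsh~\cite{BNW}]
For every $2$-connected planar graph $H$, one has $\gamma_H<\gamma$, and the supremum of these constants is $\gamma$.
\end{theorem}

In particular, $\gamma_k$ tends to $\gamma$ from below, and one may ask at what speed. The available methods leave a wide gap. The strict inequality comes from finding $H$ as a \emph{subgraph} of a random planar graph~\cite{MSW}, and the resulting lower bound on $\gamma-\gamma_H$ is at best exponentially small in the size of $H$. In the other direction, Chapuy, Fusy, Gim\'enez and Noy~\cite{CFGN} showed that a random connected planar graph has diameter $n^{1/4+o(1)}$. Together with the supermultiplicativity argument of~\cite{MSW}, this gives $\gamma-\gamma_k\le k^{-4+o(1)}$. To our knowledge, no polynomial lower bound has been available.

Our main result determines the speed up to constant factors.

\begin{theorem}\label{thm:main}
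There are constants $c,C>0$ such that, for every $k\ge 1$,
\[
\frac{c}{k^4}\le \gamma-\gamma_k\le \frac{C}{k^4}.
\]
\end{theorem}

We also find the order of the smallest possible effect of an excluded minor of given size.

\begin{theorem}\label{thm:minor}
There are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every planar graph $H$ with $h$ vertices, $\gamma-\gamma_H\ge c\,h^{-4}$.
\item If $H$ is the Cartesian product of a triangle and a path, with $h\ge6$ vertices in total, then $\gamma-\gamma_H\le C\,h^{-4}$.
\item If $H$ is the $k\times k$ grid, with $k\ge2$, then $c\,k^{-4}\le\gamma-\gamma_H\le C\,k^{-4}$.
\end{enumerate}
\end{theorem}

As in~\cite{CFGN}, we reach graphs through maps, which have the same $3$-connected components. This requires separate weights for vertices and faces. Maps are in turn encoded by labelled trees, whose labels are distances to one marked point. There are two obstacles.

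The first is that distances to one point bound the treewidth from above but not from below. We argue on average instead. In a map of small treewidth, distances can be read approximately from the labels along the paths of the tree; they are close to the cactus distance of~\cite{CLM}. We compute the mean of the true distance and bound the mean of its approximation, and find that the latter is at most about two thirds of the former. For uniform quadrangulations, a corresponding ratio appears in the study of separating loops by Bouttier and Guitter~\cite{BG}, and the absence of small bottlenecks is a theorem of Le Gall and Paulin~\cite{LGP}. Our computation covers all weights and uses no scaling limit. A convexity argument then turns it into a bound on the exponential growth.

The second obstacle is that maps and graphs of bounded treewidth are exponentially rare. One cannot pass from maps to graphs through a giant $3$-connected component, as one does for typical properties. We compare exponential moments along the decomposition instead, uniformly in $k$.

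We do not know whether $k^4(\gamma-\gamma_k)$ has a limit.

\medskip
\textbf{Organization of the article:}
Section~\ref{sec:def} recalls the bijections we need and states Theorem~\ref{thm:maps}, the version of our result for maps. Section~\ref{sec:motzkin} computes the two mean distances. Theorem~\ref{thm:maps} is proved in Sections~\ref{sec:depth} and~\ref{sec:tw}. Section~\ref{sec:transfer} establishes the transfer principle and deduces Theorems~\ref{thm:main} and~\ref{thm:minor}.

\section{Notation, definitions and classical bijections}\label{sec:def}

\subsection{Notation}
The letters $c$ and $C$ denote positive constants which may change from line to line. They may depend on the weights fixed in Section~\ref{sub:critical}, but never on $k$ or $\mu$. We write $f\asymp g$ when $cg\le f\le Cg$.

\subsection{Maps, depth and treewidth}
All maps are planar and rooted at a corner. Loops and multiple edges are allowed. We denote by $\cM$ the set of maps with at least one edge, and by $|\m|$ the number of edges of $\m$.

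The \emph{quadrangulation} $Q(\m)$ has a black vertex for each vertex of $\m$, a white vertex for each face, and an edge for each corner. The root corner gives its \emph{root edge}. Throughout, $d$ is the graph distance in $Q(\m)$, and the \emph{depth} of $\m$ is the diameter of $Q(\m)$. A \emph{polyhedron} is a $3$-connected planar graph. Its embedding is unique up to reflection, so its depth is well defined.

A \emph{tree-decomposition} of a graph is a family of vertex sets, called bags, indexed by a tree, such that each edge lies in a bag and the bags containing a given vertex form a nonempty subtree. The \emph{treewidth} $\tw$ is the least $k$ for which all bags can have at most $k+1$ vertices. The treewidth of a map is that of its underlying simple graph.

\begin{fact}\label{fact:depth}
For every map $\m$, we have $\tw(\m)\le 3\dep(\m)+1$. If a polyhedron $H$ is a minor of $\m$, then $\dep(H)\le\dep(\m)$.
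\end{fact}
\begin{proof}
A planar graph of radius $r$ has treewidth at most $3r+1$~\cite{RS3}. Applying this to the superposition of $\m$ and $Q(\m)$ gives the first claim. For the second, $H$ is obtained from $\m$ by contracting edges which are not loops and deleting edges which are not bridges. Each operation merges two vertices or two faces and preserves all vertex-face incidences, so it does not increase $d$.
\end{proof}

We use Tutte's decomposition into $3$-connected components~\cite{Tut66}, reserving this term for the polyhedral pieces. These components are minors of the graph, and every $3$-connected minor of the graph is a minor of one of them. For $k\ge2$, a graph has treewidth at most $k$ if and only if all its $3$-connected components do.

Let $\cG$ be the class of planar graphs. For a set $\cK$ of polyhedra, we write $\cG[\cK]$ and $\cM[\cK]$ for the graphs and the maps whose $3$-connected components all lie in $\cK$.

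\subsection{Labelled maps}
A \emph{labelled map} is a map with integer labels $\ell(x)$ on its vertices, which differ by at most $1$ along each edge. Labels are taken up to the addition of a common even integer. A vertex is black if its label is even, and white otherwise. A \emph{labelled tree} $\tr$ is a labelled map with one face, possibly reduced to a vertex, and $|\tr|$ is its number of vertices.

Suppose that $\tr$ has an edge. Add a vertex $a$ with label $\min_\tr\ell-1$. The \emph{successor} of a corner with label $i$ is the next corner with label $i-1$ in the cyclic contour of $\tr$, or is $a$ if there is no such corner. Join each corner to its successor, take the edge drawn from the root corner as root edge, and erase the edges of $\tr$.

\begin{theorem}[Cori and Vauquelin~\cite{CV}, Schaeffer~\cite{Sch}; see~\cite{CMS,CFGN}]\label{thm:CVS}
The result is the quadrangulation $Q(\m)$ of a map $\m$, with its colours. This defines a bijection between labelled trees with $n\ge1$ edges and pairs $(\m,a)$, where $|\m|=n$ and $a$ is a vertex of $Q(\m)$. Every vertex $x$ satisfies $d(a,x)=\ell(x)-\ell(a)$, and two vertices adjacent in $\tr$ lie on a common face of $Q(\m)$.
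\end{theorem}

\begin{theorem}[Miermont~\cite{Mie}]\label{thm:Mie}
Labelled maps with two numbered faces are in bijection with quadruples $(\m,a,v,j)$, where $\m\in\cM$, $a$ and $v$ are vertices of $Q(\m)$, and $j$ is an integer with $|j|<d(a,v)$ and $j\equiv d(a,v) \pmod 2$. The vertices of the labelled map are those of $Q(\m)$ other than $a$ and $v$, with the same colours.
\end{theorem}

Both results are often stated without colours, as two-to-one correspondences. The two preimages then differ by the orientation of the root edge, which amounts to the choice of colouring.

\subsection{Critical weights and main result for maps}\label{sub:critical}
Give weight $z_\bullet$ to black vertices and $z_\circ$ to white ones. The weight $w$ of a labelled map is the product of the weights of its vertices. For $\m\in\cM$, the weight $w(\m)$ is the corresponding product over $Q(\m)$. By Theorem~\ref{thm:CVS}, for $\cM'\subseteq\cM$ and $|t|\le1$,
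\begin{equation}\label{eq:pointing}
\sum_{\tr\text{ encoding a map of }\cM'} w(\tr)e^{t|\tr|}\asymp\sum_{\m\in\cM'}|\m|\,w(\m)e^{t|\m|}.
\end{equation}

Let $T_\bullet$ and $T_\circ$ be the total weights of labelled trees with a black and with a white root. Removing the first edge at the root shows that $T=(T_\bullet,T_\circ)$ is the least nonnegative solution of Arqu\`es's system~\cite{Arq}
\begin{equation}\label{eq:T}
T_i=\Phi_i(T),\qquad\text{where }\Phi_i(Y)=z_i+Y_i^2+2Y_\bullet Y_\circ\text{ for } i\in\{\bullet,\circ\}.
\end{equation}
From now on, we fix $p,q>0$ with $2(p^2+pq+q^2)=1$ and use the \emph{critical weights}
\[
z_\bullet=p^3(p+2q),\qquad z_\circ=q^3(q+2p).
\]
The ratio $z_\bullet/z_\circ$ can be any positive number. For $Y=(p^2-\delta_\bullet,q^2-\delta_\circ)$, expanding gives
\begin{equation}\label{eq:convex}
q\big(\Phi_\bullet(Y)-Y_\bullet\big)+p\big(\Phi_\circ(Y)-Y_\circ\big)=q\delta_\bullet^2+p\delta_\circ^2+2(p+q)\delta_\bullet\delta_\circ.
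\end{equation}

\begin{fact}\label{fact:crit}
At the critical weights, $T=(p^2,q^2)$. If both weights are multiplied by $e^t$ with $t>0$, the total weight of labelled trees is infinite.
\end{fact}
\begin{proof}
The point $(p^2,q^2)$ solves~\eqref{eq:T}. Hence $\delta_\bullet,\delta_\circ\ge0$ for $Y=T$, and~\eqref{eq:convex} forces both to vanish. If the series were finite for some $t>0$, their value $Y$ would satisfy $\delta_\bullet,\delta_\circ\le0$ and would make the left side of~\eqref{eq:convex} negative, which is impossible.
\end{proof}

We can now state our result for maps.

\begin{theorem}\label{thm:maps}
For any critical weights, there are $c,C>0$ such that, for all large $k$:
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{\dep(\m)>k}w(\m)\le Ck^{-5}$;
\item[(b)] $\displaystyle\sum_{\dep(\m)\le k}|\m|\,w(\m)\,e^{C|\m|/k^4}=\infty$;
\item[(c)] $\displaystyle\sum_{\tw(\m)\le k}|\m|\,w(\m)\,e^{c|\m|/k^4}\le C$.
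\end{enumerate}
\end{theorem}

\section{Mean distances via Motzkin walks}\label{sec:motzkin}
In this section the weights are $\tilde z_i=e^{-\mu}z_i$ with $\mu>0$, and $T_\bullet,T_\circ$ are evaluated at these weights. Asymptotic statements refer to $\mu\to0$. We first expand the tree series, then count some weighted walks, and finally obtain the two means in Proposition~\ref{prop:means}.

\subsection{Tree series near the critical point}
Set
\[
\sigma=1-2T_\bullet-2T_\circ,\qquad \Delta=\sigma^2-4T_\bullet T_\circ,\qquad \eps=\sqrt\Delta/\sigma .
\]
As $\mu$ decreases to $0$, the pair $T$ increases to $(p^2,q^2)$. Hence $\sigma\to2pq$, and $\Delta$ and $\eps$ are positive and tend to $0$. Differentiating~\eqref{eq:T} gives
\[
\Delta\,\mathrm{d}T_\bullet=\sigma\,\mathrm{d}\tilde z_\bullet+2T_\bullet\,\mathrm{d}\tilde z_\circ,\qquad
\Delta\,\mathrm{d}T_\circ=\sigma\,\mathrm{d}\tilde z_\circ+2T_\circ\,\mathrm{d}\tilde z_\bullet .
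\]
Since $1+2pq=2(p+q)^2$, it follows that
\begin{equation}\label{eq:N}
N:=\Big(\frac{\partial}{\partial\tilde z_\bullet}+\frac{\partial}{\partial\tilde z_\circ}\Big)(T_\bullet+T_\circ)=\frac{1+\sigma}{\Delta}\sim\frac{2(p+q)^2}{\Delta}.
\end{equation}
Write $\partial=-\mathrm{d}/\mathrm{d}\mu$. Then
\[
\Delta\,\partial T_\bullet\longrightarrow 2p^2q\,(p+q)(p^2+pq+q^2)=p^2q(p+q),
\]
and symmetrically $\Delta\,\partial T_\circ\to pq^2(p+q)$. As $1-\eps^2=4T_\bullet T_\circ/\sigma^2$, we obtain
\begin{equation}\label{eq:deps}
\partial\log(1-\eps^2)=\frac{\partial T_\bullet}{T_\bullet}+\frac{\partial T_\circ}{T_\circ}+\frac{4(\partial T_\bullet+\partial T_\circ)}{\sigma}\sim\frac{3(p+q)^2}{\Delta}.
\end{equation}
In particular, the derivative of $\eps^4$ with respect to $\mu$ has a positive limit, so that
\begin{equation}\label{eq:scales}
\mu\asymp\eps^4\qquad\text{and}\qquad N\asymp\eps^{-2}.
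\end{equation}

\subsection{Weighted Motzkin walks}
An integer index now stands for its colour; for instance, $T_\ell=T_\bullet$ when $\ell$ is even. A vertex with label $\ell$, carrying one labelled tree on each of two sides, has total weight
\[
\alpha_\ell=\frac{T_\ell^2}{\tilde z_\ell}=\frac{T_\ell}{\sigma+T_\ell},\qquad\text{so that}\qquad \frac{\alpha_0\alpha_1}{(1-\alpha_0)(1-\alpha_1)}=\frac{1-\eps^2}{4}.
\]
A \emph{Motzkin walk} is a sequence of integers $(\ell_0,\dots,\ell_n)$ with steps in $\{-1,0,1\}$. Its weight is $\alpha_{\ell_1}\cdots\alpha_{\ell_n}$. We count such walks by first-passage decomposition, as in~\cite{CMS} and, for weights depending on parity, in~\cite[Section~4]{AL}.

A \emph{marked tree} is a pair $(\tr,v)$ where $v$ is a vertex of $\tr$. In its weight, the factor of $v$ is omitted, so the total weight of marked trees is $N$. The labels along the path from $v$ to the root form a Motzkin walk $(\ell_0,\dots,\ell_n)$, with $\ell_0\in\{0,1\}$. The rest of $\tr$ consists of $2n+1$ arbitrary labelled trees: one is attached at $v$ and two at each other vertex of the path. Thus the marked trees with a given walk have total weight $T_{\ell_0}/\tilde z_{\ell_0}\ge1$ times the weight of that walk. Define the \emph{drop} of $(\tr,v)$ by
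\[
Y=\ell_0-\min(\ell_0,\dots,\ell_n).
\]

\begin{lemma}\label{lem:walks}
Let $r=(1-\eps)/(1+\eps)$. For every integer $j\ge0$, the marked trees with $Y\ge2j$ have total weight $r^jN$. The walks from $\ell$ to $\ell$, including the one with no step, have total weight
\[
L_\ell=\frac{1}{(1-\alpha_\ell)\,\eps}.
\]
\end{lemma}
\begin{proof}
The walks with a given starting point have total weight at most $N$, so all sums below are finite. Let $f_\ell$ be the weight of walks from $\ell$ stopped at their first visit to $\ell-1$, and put $f=f_0f_1$. Cutting a walk at its first visit to $\ell_0-2j$ shows that $\{Y\ge2j\}$ has weight $f^jN$. In particular $f\le1$.

Decomposing according to the first step gives $(1-\alpha_\ell)f_\ell=\alpha_{\ell+1}(1+f)$. Multiplying the cases $\ell=0$ and $\ell=1$ yields $4f=(1-\eps^2)(1+f)^2$, whence $f=r$. The same relation gives $\alpha_{\ell+1}f_{\ell+1}=(1-\alpha_\ell)r/(1+r)$. Decomposing a closed walk at its returns to $\ell$, we conclude that
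\[
1/L_\ell=1-\alpha_\ell-2\alpha_{\ell+1}f_{\ell+1}=(1-\alpha_\ell)\frac{1-r}{1+r}=(1-\alpha_\ell)\eps.\qedhere
\]
\end{proof}

\subsection{The two means}
Let $\PP_\mu$ be the probability measure proportional to the weight on marked trees with at least one edge. Its normalizing constant is $N-2$. By Theorem~\ref{thm:CVS}, it is also a measure on triples $(\m,a,v)$ with $a\ne v$, in which all vertices of $Q(\m)$ except $a$ and $v$ carry their weights. \emph{It is therefore invariant under the exchange of $a$ and $v$.}

\begin{proposition}\label{prop:means}
We have $\EE_\mu[Y]\le(1+o(1))/\eps$ and $\EE_\mu[d(a,v)]\sim3/\eps$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:walks}, $\EE_\mu[Y]\le\frac{N}{N-2}\cdot\frac{2}{1-r}$, which gives the first claim.

In Theorem~\ref{thm:Mie}, the integer $j$ takes $d(a,v)-1$ values. Hence $(N-2)\,\EE_\mu[d(a,v)-1]$ is the total weight of labelled maps with two numbered faces. Such a map is a cycle, oriented by the numbering of the faces, with two trees attached at each vertex. It has twice as many corners as vertices, and the operator $\partial$ multiplies each weight by the number of vertices. Choosing a starting point on the cycle and then a root corner, we see that the total weight is $2\,\partial\Gamma$, where
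\[
\Gamma=\sum_{n\ge1}\frac1n\sum_{\ell_0=\ell_n\in\{0,1\}}\alpha_{\ell_1}\cdots\alpha_{\ell_n}
\]
and the inner sum is over closed Motzkin walks. By cyclic symmetry, $\alpha_i$ times the derivative of $\Gamma$ with respect to $\alpha_i$ equals $L_i-1$. Since $\partial\alpha_i=O(1/\Delta)$, Lemma~\ref{lem:walks} and~\eqref{eq:deps} give
\[
\partial\Gamma=\sum_{i=0,1}(L_i-1)\frac{\partial\alpha_i}{\alpha_i}
=\frac1\eps\,\partial\log(1-\eps^2)+O(1/\Delta)\sim\frac{3(p+q)^2}{\eps\Delta}.
\]
We multiply by $2$ and divide by $N-2$, using~\eqref{eq:N}.
\end{proof}

\section{Maps of small depth: proof of Theorem~\ref{thm:maps}(a) and (b)}\label{sec:depth}
Both statements rest on an estimate for trees whose labels stay in a strip. For equal weights, this model was solved exactly by Bouttier, Di Francesco and Guitter~\cite{BDG}. We only need orders of magnitude, which we obtain from a discrete form of the test function method for semilinear equations~\cite{MP}.

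\subsection{Trees in a strip}
Let $\eta_k$ be the critical weight of the labelled trees in which some label differs from the root label by at least $k$.

\begin{lemma}\label{lem:strip}
There is a constant $C$ such that $\eta_k\le Ck^{-2}$ for all $k\ge1$. Moreover, if $k\ge8$ and $t>Ck^{-4}$, then the sum of $w(\tr)e^{t|\tr|}$ over trees whose labels take at most $k$ values is infinite.
\end{lemma}
\begin{proof}
In this proof, $T_\ell$ and $\alpha_\ell$ are taken at $\mu=0$, so that $\alpha_0=p/(p+2q)$ and $\alpha_1=q/(q+2p)$. For a sequence $\phi$, put $(A\phi)_\ell=\phi_{\ell-1}+\phi_\ell+\phi_{\ell+1}$.

Let $k\ge8$ and $t\ge0$. Let $W_\ell$ be the sum of $w(\tr)e^{t|\tr|}$ over trees with root label $\ell$ and all labels in $[1,k]$. Assume that every $W_\ell$ is finite, and put $\delta=T-W$ and $s=A\delta$. For $1\le\ell\le k$, decomposing at the root gives
\[
W_\ell=\frac{e^tz_\ell}{1-(AW)_\ell},\qquad\text{where}\quad 1-(AW)_\ell=\frac{z_\ell}{T_\ell}+s_\ell\in(0,1].
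\]
We apply the identity $\frac1{b+s}=\frac1b-\frac s{b^2}+\frac{s^2}{b^2(b+s)}$ with $b=z_\ell/T_\ell$, and obtain
\begin{equation}\label{eq:ineq}
\alpha_\ell s_\ell^2+tz_\ell\le\alpha_\ell s_\ell-\delta_\ell\qquad(1\le\ell\le k).
\end{equation}

Let $h_\ell$ equal $p$ for even $\ell$ and $q$ for odd $\ell$, so that $\alpha_\ell(Ah)_\ell=h_\ell$. Set
\[
\psi(x)=\max\big(0,(x-\tfrac14)(\tfrac34-x)\big)^4,\qquad \phi_\ell=h_\ell\,\psi(\ell/k).
\]
Then $A\phi$ is supported in $[1,k]$ and $\sum_\ell(A\phi)_\ell\asymp k$. The function $\psi$ is of class $C^2$ and satisfies $|\psi''|\le C\sqrt\psi$. It is monotone on each side of $1/2$ and bounded below on $[\frac38,\frac58]$, so its maximum on $[\frac{\ell-1}k,\frac{\ell+1}k]$ is at most $C(A\phi)_\ell$. Therefore
\[
|\alpha_\ell(A\phi)_\ell-\phi_\ell|=\alpha_\ell h_{\ell+1}\big|\psi(\tfrac{\ell+1}k)+\psi(\tfrac{\ell-1}k)-2\psi(\tfrac\ell k)\big|\le Ck^{-2}\sqrt{(A\phi)_\ell}.
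\]
Multiply~\eqref{eq:ineq} by $(A\phi)_\ell$ and sum over $\ell$, noting that $\sum_\ell(A\phi)_\ell\delta_\ell=\sum_\ell\phi_\ell s_\ell$. With $\Sigma=\sum_\ell(A\phi)_\ell s_\ell^2$, the Cauchy--Schwarz inequality gives
\[
\Sigma+tk\le Ck^{-2}\sqrt{k\Sigma}.
\]
Hence $\Sigma\le Ck^{-3}$ and $t\le Ck^{-4}$, which proves the second claim.

For $t=0$, the $W_\ell$ are finite and $\delta\ge0$, and we have $s_\ell\ge\delta_\ell+\delta_{\ell+1}\ge\eta_k$. Thus $k\eta_k^2\le C\Sigma\le Ck^{-3}$, which proves the first claim.
\end{proof}

\subsection{Proof of (a) and (b)}
If the labels of a tree take at most $k$ values, then all vertices of its quadrangulation are within distance $k$ of $a$, and the map has depth at most $2k$. So (b) follows from Lemma~\ref{lem:strip} and~\eqref{eq:pointing}.

For (a), let $k$ be large. In a tree encoding a map of depth greater than $k$, some label differs from the root label by at least $k/5$. By~\eqref{eq:pointing} and Lemma~\ref{lem:strip}, the maps with depth greater than $k$ and more than $k^3$ edges have total weight at most $k^{-3}\cdot Ck^{-2}$.

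For maps with at most $k^3$ edges, we may use the weights of Section~\ref{sec:motzkin} with $\mu=k^{-3}$, at the cost of a constant factor. Up to the symmetry $\ell\mapsto-\ell$, the tree has a vertex with drop at least $k/5$. By Lemma~\ref{lem:walks} and~\eqref{eq:scales}, these maps have total weight at most $CNr^{k/10}\le Ck^{3/2}\exp(-ck^{1/4})$. This proves (a).\qed

\section{Maps of small treewidth: proof of Theorem~\ref{thm:maps}(c)}\label{sec:tw}
A \emph{subtree} of a labelled tree consists of a vertex, a possibly empty set of consecutive children of that vertex, and all the descendants of these children. It is rooted at its top vertex. A labelled tree is \emph{$k$-good} if it is a subtree of a tree which encodes a map of treewidth at most $k$. Otherwise it is \emph{$k$-bad}. Subtrees of $k$-good trees are $k$-good, and so are the two trees with a single vertex.

By~\eqref{eq:pointing}, part (c) follows at once from the next two propositions.

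\begin{proposition}\label{prop:bad}
For large $k$, the $k$-bad trees have critical weight at least $ck^{-2}$.
\end{proposition}

\begin{proposition}\label{prop:hered}
Let $\cF$ be a family of labelled trees which is closed under taking subtrees and contains the trees with a single vertex. If its complement has critical weight $\delta>0$, then
\[
\sum_{\tr\in\cF}w(\tr)\,e^{c\delta^2|\tr|}\le p^2+q^2,
\]
where $c>0$ depends only on $p$ and $q$.
\end{proposition}

\subsection{Distances in good trees}
The first lemma says that small treewidth makes $d$ close to a tree metric. The underlying principle, that minimal separators have small diameter when short cycles generate the cycle space, is taken from~\cite{CDN}; see also~\cite{DM}.

\begin{lemma}\label{lem:treelike}
Let $\tw(\m)\le k$ with $k\ge1$, and let $a,u,v$ be vertices of $Q(\m)$. Let $P$ be a sequence of vertices from $u$ to $v$ in which consecutive terms are at distance at most $2$. Then
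\[
d(u,v)\le d(a,u)+d(a,v)-2d(a,P)+6k+8.
\]
\end{lemma}
\begin{proof}
Let $G$ be the simple graph underlying $\m$. A \emph{minimal separator} is a vertex set $S$ such that $G-S$ has two components $U$ and $U'$, each adjacent to every vertex of $S$. We first show that such a set has $d$-diameter at most $2(|S|-1)$.

It suffices to show that, for every partition of $S$ into nonempty parts $S_1$ and $S_2$, some face of $\m$ meets both parts. Suppose not, and let $E_1$ be the set of edges between $U$ and $S_1$. The contour of a face crosses between $U$ and its complement an even number of times, and either all or none of these crossings belong to $E_1$. Face contours generate the cycle space, so every cycle has an even number of edges in $E_1$. But a cycle going from $S_1$ to $S_2$ through $U$ and returning through $U'$ has exactly one, a contradiction.

Since $\tw(G)\le k$, there is an inclusion-minimal chordal supergraph $G^+$ of $G$ whose cliques have at most $k+1$ vertices. By a theorem of Parra and Scheffler~\cite{PS}, every such minimal supergraph is obtained by turning some minimal separators of $G$ into cliques. Hence adjacent vertices of $G^+$ are at $d$-distance at most $2k$. The maximal cliques of $G^+$ are the bags of a tree-decomposition of $G$. Add each white vertex of $Q(\m)$ to all bags containing one of its neighbours. As the vertices of a face induce a connected subgraph, we get a tree-decomposition of $Q(\m)$. Its bags have diameter at most $\lambda=2k+2$.

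Choose bags containing $a$, $u$ and $v$, and let $X$ be their median in the indexing tree. Every walk of $Q(\m)$ between two of these three vertices meets $X$. This gives
\[
d(a,P)\le d(a,X)+\lambda+1,\qquad d(a,X)+d(X,x)\le d(a,x)\quad\text{for }x\in\{u,v\}.
\]
We conclude by inserting these bounds in $d(u,v)\le d(X,u)+d(X,v)+\lambda$.
\end{proof}

The map encoded by a subtree need not be a minor of the original map. The next lemma compares their distances nonetheless.

\begin{lemma}\label{lem:proj}
Let $\tr$ be a subtree of $\tr'$ with at least one edge. Let $d$ and $d'$ be the distances in their respective quadrangulations $Q$ and $Q'$. Then $d\le d'$ on the vertices of $\tr$.
\end{lemma}
\begin{proof}
Assume $\tr\ne\tr'$. Colours play no role, so we give label $0$ to the root $u$ of $\tr$. The contour of $\tr$ is an interval $I$ of corners of $\tr'$, which begins and ends at $u$. Let $a$ be the added vertex of $Q$, and let $-J$ be its label. For $0\le j<J$, let $g_j$ be the vertex of the first corner of $I$ with label $-j$. Put $g_j=a$ for $j\ge J$, and $g_j=u$ for $j<0$. Consecutive terms of $(g_j)$ are equal or adjacent in $Q$.

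For a vertex $x$ of $Q'$, set $\pi(x)=x$ if $x\in\tr$, and $\pi(x)=g_{-\ell(x)}$ otherwise. The second formula also holds for $x=u$. It suffices to prove that $\pi$ sends the ends of each edge of $Q'$ to equal or adjacent vertices.

Consider the edge drawn from a corner $\kappa$ with label $i$, and let $y$ be its other end. If $\kappa\in I$ and its successor comes later in $I$, then this edge is also an edge of $Q$. In all other cases, the successor either is not in $I$, or is reached after entering $I$ at its beginning. In the latter situation, $i-1\le0$ and the successor is the first corner of $I$ with label $i-1$. Either way, $\pi(y)=g_{1-i}$.

If $\kappa\notin I$, its vertex is sent to $g_{-i}$ and we are done. If $\kappa\in I$, then no later corner of $I$ has label $i-1$. Hence $i\le0$, and the edge drawn from $\kappa$ in $Q$ ends at $g_{1-i}$, as required.
\end{proof}

Now let $(\tr,v)$ be a marked tree with root vertex $u$ and at least one edge, and suppose that $\tr$ is $k$-good. Let $\tr'$ be a tree witnessing this. Apply Lemma~\ref{lem:treelike} to the map encoded by $\tr'$, taking for $P$ the path from $u$ to $v$ in $\tr$, and then apply Lemma~\ref{lem:proj}. In the quadrangulation of $\tr$, we get
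\begin{equation}\label{eq:good}
d(u,v)\le\ell(u)+\ell(v)-2\min_P\ell+6k+8=d(a,u)-d(a,v)+2Y+6k+8 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bad}}
We work under $\PP_\mu$ with $\mu$ small, and first show that
\begin{equation}\label{eq:tail}
\PP_\mu\big(d(a,v)>y\big)\le C(\eps y)^{-2}\qquad(y>0).
\end{equation}
Recall that $d(a,v)=1+\ell(v)-\min_\tr\ell$. Let $n$ be the length of the path from $v$ to the root. If $d(a,v)>2j$, then either $Y\ge j$, or one of the $2n+1$ attached trees has a label at least $j$ below its root label. By Lemma~\ref{lem:walks}, the first event has probability at most $Ce^{-\eps j}$. By Lemma~\ref{lem:strip}, the second has probability at most $Cj^{-2}\,\EE_\mu[n+1]$. Cutting the walk at one of its $n+1$ positions shows that $(N-2)\,\EE_\mu[n+1]\le N^2$. Together with~\eqref{eq:scales}, this proves~\eqref{eq:tail}.

It follows that, for every event $B$,
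\begin{equation}\label{eq:UI}
\EE_\mu[d(a,v)\mathbf 1_B]\le\int_0^\infty\min\big(\PP_\mu(B),C(\eps y)^{-2}\big)\,\mathrm{d}y\le\frac{C}{\eps}\sqrt{\PP_\mu(B)}.
\end{equation}

Let $o$ be the root vertex of $\m$. It does not depend on $a$ or $v$. Both $o$ and $u$ are ends of the root edge of $Q(\m)$, so $d(o,u)\le1$. Consider
\[
\Xi=d(o,v)-d(o,a)+d(a,v)-2Y.
\]
The first two distances have the same finite mean, because $a$ and $v$ are exchangeable. Proposition~\ref{prop:means} then gives $\EE_\mu[\Xi]\ge(1-o(1))/\eps$. On the other hand, $\Xi\le2d(a,v)$ always holds, and~\eqref{eq:good} gives $\Xi\le6k+10$ when $\tr$ is $k$-good.

For large $k$, choose $\mu$ such that $\eps=1/(20k)$, and let $B$ be the event that $\tr$ is $k$-bad. By~\eqref{eq:UI},
\[
15k\le\EE_\mu[\Xi]\le7k+Ck\sqrt{\PP_\mu(B)},
\]
so $\PP_\mu(B)\ge c$. In terms of critical weights, this means that
\[
\sum_{\tr\ k\text{-bad}}w(\tr)\,|\tr|\,e^{-\mu|\tr|}\ge cN\ge ck^2.
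\]
Since $|\tr|e^{-\mu|\tr|}\le1/\mu\le Ck^4$, the proposition follows.\qed

\subsection{Proof of Proposition~\ref{prop:hered}}
Removing the first edge at the root splits a tree into two subtrees. Among trees with root colour $i$, let $F_i$ be the weight of those in $\cF$, and let $b_i$ be the weight of those outside $\cF$ whose two parts lie in $\cF$. Then $F_i=\Phi_i(F)-b_i$, so~\eqref{eq:convex} gives $qb_\bullet+pb_\circ\ge c\delta^2$. By symmetry we may assume that $\xi:=b_\bullet/4\ge c\delta^2$.

Let $n$ be so large that the trees with at most $n$ vertices contribute at least $3\xi$ to $b_\bullet$. Let $F^n_i(t)$ be the sum of $w(\tr)e^{t|\tr|}$ over trees of $\cF$ with root colour $i$ and at most $n$ vertices. For $t\ge0$, the same decomposition gives
\[
F^n_\bullet(t)\le\Phi_\bullet(F^n(t))+(e^t-1)z_\bullet-3\xi,\qquad
F^n_\circ(t)\le\Phi_\circ(F^n(t))+(e^t-1)z_\circ .
\]
Consider the conditions $F^n_\bullet(t)\le p^2-\xi$ and $F^n_\circ(t)\le q^2$. They hold at $t=0$, by the first inequality and because $F^n(0)\le(p^2,q^2)$. Whenever they hold, we get
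\[
F^n_\bullet(t)\le p^2-3\xi+(e^t-1)z_\bullet,\qquad F^n_\circ(t)\le q^2-2q^2\xi+(e^t-1)z_\circ .
\]
If $t\le c\xi$ with $c$ small enough, both conditions then hold strictly. As $F^n$ is continuous, they hold on the whole interval $[0,c\xi]$. We conclude by letting $n\to\infty$.\qed

\section{From maps to graphs: proofs of Theorems~\ref{thm:main} and~\ref{thm:minor}}\label{sec:transfer}
We now transport the estimates of Theorem~\ref{thm:maps} to graphs. The property that we transport is the following.

\begin{definition}
Let $\cF$ be a countable family whose elements $f$ have weights $w(f)$ and sizes $|f|\ge1$. Let $(t_k)$ be a bounded positive sequence, indexed by an infinite set of positive integers. A sequence $(\cF_k)$ of subfamilies is
\begin{itemize}
\item \emph{large} if $w(\cF\setminus\cF_k)=o(t_k)$;
\item \emph{light} if it is large and, for some $c>0$, $\ \limsup_k\sum_{f\in\cF_k}|f|\,w(f)e^{ct_k|f|}<\infty$.
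\end{itemize}
\end{definition}

Both properties are unchanged when weights and sizes are multiplied by factors bounded away from $0$ and $\infty$.

Put $\rho=1/\gamma$. Let $\cC$ be the family of connected planar graphs with a marked vertex, where a graph on $n$ vertices has weight $\rho^n/n!$ and size $n$. By Theorem~\ref{thm:GN}, its total weight $R$ and its mean size are finite. \emph{We choose the critical weights for maps so that $z_\bullet/z_\circ=R$.} The main result of this section is the following.

\begin{proposition}\label{prop:transfer}
Let $(\cK_k)$ be a sequence of sets of polyhedra. Then $(\cC[\cK_k])$ is large if and only if $(\cM[\cK_k])$ is large, and it is light if and only if $(\cM[\cK_k])$ is light.

Moreover, if $(\cC[\cK_k])$ is large and $\sum_{G\in\cC[\cK_k]}w(G)e^{2t_k|G|}$ is finite for each $k$, then it is light.
\end{proposition}

\subsection{Branching systems}
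A \emph{branching system} has finitely many types and countably many nodes. Each node $\nu$ has a type, a weight $w(\nu)>0$, and $n_j(\nu)$ slots of each type $j$. Filling all slots recursively with nodes of the right types produces a family $\cF$ of finite trees. The weight of a tree is the product of the weights of its nodes, and its size is its number of nodes. We assume that the trees with a root of type $i$ have total weight $F_i\in(0,\infty)$ and finite mean size $m_i$.

We regard the set $\cN$ of nodes as a weighted family, with weights and sizes
\[
\bar w(\nu)=w(\nu)\prod_jF_j^{n_j(\nu)},\qquad|\nu|=1+\sum_jn_j(\nu).
\]

\begin{lemma}\label{lem:system}
Let $\cN_k\subseteq\cN$, and let $\cF_k$ be the family of trees with all their nodes in $\cN_k$. Then $(\cF_k)$ is large if and only if $(\cN_k)$ is large, and it is light if and only if $(\cN_k)$ is light.

If there is a single type, $(\cF_k)$ is large, and $\sum_{f\in\cF_k}w(f)e^{2t_k|f|}$ is finite for each $k$, then both sequences are light.
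\end{lemma}
\begin{proof}
After normalization, trees of type $i$ form a multitype Galton--Watson tree, in which nodes of type $j$ have law $\bar w/F_j$. The probability that it contains a node outside $\cN_k$ is at least the probability that its root is such a node. It is at most the expected number of such nodes, which is at most $Cm_i\,\bar w(\cN\setminus\cN_k)$. This proves the first equivalence.

Assume from now on that both sequences are large. Let $F_{i,k}(t)$ be the sum of $w(f)e^{t|f|}$ over trees of type $i$ in $\cF_k$. For fixed $c>0$ and large $k$,
\begin{equation}\label{eq:push}
F_{i,k}(ct_k)\ge e^{ct_k}\big(F_i-o(t_k)\big)\ge F_i\,e^{ct_k/2}.
\end{equation}
A tree with root $\nu$ has size at least $|\nu|$. Decomposing at the root and using~\eqref{eq:push}, we find
\[
\sum_{f\in\cF_k}|f|\,w(f)e^{ct_k|f|}\ge\sum_{\nu\in\cN_k}|\nu|\,\bar w(\nu)e^{ct_k|\nu|/2}.
\]
Hence $(\cN_k)$ is light whenever $(\cF_k)$ is light.

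Conversely, suppose that $(\cN_k)$ is light. Write $\EE_i$ for the mean over nodes of type $i$, and put $y(\nu)=\sum_jn_j(\nu)m_j$. Then $\EE_i[y]=m_i-1$ and $y\le C|\nu|$. Let $s=\theta t_k$ with $\theta>0$ small. Using $|\nu|\le Ct_k^{-1}e^{ct_k|\nu|/2}$, we get $\EE_i[y^2e^{2sy}\mathbf 1_{\cN_k}]\le C/t_k$ for large $k$, where $C$ does not depend on $\theta$. Since $e^x\le1+x+x^2e^x/2$ for $x\ge0$, a small enough choice of $\theta$ gives
\[
\EE_i[e^{2sy}\mathbf 1_{\cN_k}]\le1+2s(m_i-1)+C\theta s\le e^{2sm_i-s}.
\]
By induction on the height of the trees, $F_{i,k}(s)\le F_ie^{2sm_i}$. As $(\cF_k)$ is large, it follows that $F_{i,k}(s)-F_{i,k}(0)=O(s)$. The inequality $e^x-1\ge xe^{x/2}$, applied to $x=s|f|$, now shows that $(\cF_k)$ is light.

For the last claim, we drop the type from the notation. We may differentiate the identity $F_k(t)=e^t\sum_{\nu\in\cN_k}w(\nu)F_k(t)^{n(\nu)}$ at $t=t_k$. Dividing by $F_k'(t_k)$, which is finite and positive, gives
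\[
\sum_{\nu\in\cN_k}n(\nu)\,w(\nu)F_k(t_k)^{n(\nu)-1}\le1.
\]
By~\eqref{eq:push}, the sequence $(\cN_k)$ is light.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}
We apply Lemma~\ref{lem:system} to three classical decompositions; see~\cite{Tut63,Wal,BGW,GN}. Each family below is restricted by requiring its $3$-connected components to lie in $\cK_k$. We call two families \emph{equivalent} if, for all $(\cK_k)$ and $(t_k)$, their restrictions are large together and light together.

\smallskip
\emph{Connected graphs.} Let $B(x)$ be the exponential generating series of $2$-connected planar graphs, the single edge included, and let $B_k(x)$ be its restriction. The block decomposition reads $R=\rho\exp(B'(R))$. It describes $\cC$ as a branching system with one type, in which a node is a vertex together with the set of blocks hanging from it. The last claim of the proposition is therefore the last claim of Lemma~\ref{lem:system}.

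In this system, $\sum_{\nu\in\cN_k}\bar w(\nu)e^{t|\nu|}=\rho e^t\exp(B_k'(Re^t))$. So $(\cN_k)$ is large exactly when $B'(R)-B'_k(R)=o(t_k)$, and it is light when in addition $B''_k(Re^{ct_k})$ is eventually bounded for some $c>0$. Hence $\cC$ is equivalent to the family of $2$-connected planar graphs, where a graph on $n$ vertices has weight $nR^n/n!$ and size $n$. Also $B''(R)<\infty$, since $\cC$ has finite mean size.

\smallskip
\emph{Networks.} A \emph{network} is a single edge, or is obtained from a larger $2$-connected planar graph by choosing an oriented edge, unlabelling its two ends, and keeping or deleting that edge. Its $3$-connected components are those of the graph. Give weight $R$ to each labelled vertex, in the exponential sense. A block on $n$ vertices has between $n/2$ and $3n$ edges, so networks are equivalent to the previous family and have finite mean size.

Let $\Pi(x,y)$ be the sum of $x^{v-2}y^{e-1}$ over rooted $3$-connected maps with $v$ vertices and $e$ edges. The total weights $D,S,P,K$ of all, series, parallel and polyhedral networks satisfy
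\[
D=1+S+P+K,\quad S=R(1+P+K)D,\quad P=2e^{S+K}-2-(S+K),\quad K=\tfrac12\Pi(R,D).
\]
This is a branching system with four types. The number of nodes is comparable to the number of edges of the network. The nodes that are not polyhedra are never excluded, and their sizes have all exponential moments. By Lemma~\ref{lem:system}, networks are equivalent to rooted $3$-connected maps with weights $R^vD^e$ and size $e$.

\smallskip
\emph{Maps.} By Euler's formula, the weight of a map with $v$ vertices and $e$ edges is a constant times $R^{v-1}z_\circ^e$. Let $M$ be the total of the latter weights, including the map with no edge. Every other map consists of a root block with a map in each corner. That block is a loop, a bridge, or a plane network completed by the root edge. Thus
\begin{gather*}
M=1+(1+R)Z+RZ\hat D,\qquad Z=z_\circ M^2,\qquad\hat D=Z+\hat S+\hat P+\hat K,\\
\hat S=R(Z+\hat P+\hat K)\hat D,\qquad\hat P=(Z+\hat S+\hat K)\hat D,\qquad\hat K=\Pi(R,\hat D).
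\end{gather*}
This is again a branching system whose number of nodes is comparable to the number of edges. Objects of each type other than $M$ inject into $\cM$ by the addition of a root edge, with the same $3$-connected components. So the trees of this system are equivalent to $\cM$, and all types have finite mean size by~\eqref{eq:pointing} and Fact~\ref{fact:crit}. Only finitely many nodes are not polyhedra. By Lemma~\ref{lem:system}, $\cM$ is equivalent to rooted $3$-connected maps with weights $R^v\hat D^e$ and size $e$.

\smallskip
\emph{Matching the weights.} It remains to prove that $D=\hat D$. The series $y\mapsto\Pi(R,y)$ converges at $D$. Suppose that it converged beyond $D$. Take $t_k=1$ and let every $\cK_k$ be the set of all polyhedra. The equivalences above would make $\cC$ itself light, contradicting Theorem~\ref{thm:GN}. Thus $D$ is the radius of convergence of this series. The same argument applies to $\hat D$, with Fact~\ref{fact:crit} and~\eqref{eq:pointing} in place of Theorem~\ref{thm:GN}. Hence $D=\hat D$, and $\cC$ is equivalent to $\cM$.\qed

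\subsection{Proof of Theorem~\ref{thm:main}}
The exponential generating series of $\cG[\cK]$ is the exponential of that of its connected members. So $\cG[\cK]$ and $\cC[\cK]$ have the same growth constant.

First take $t_k=k^{-4}$, and let $\cK_k$ be the set of polyhedra of treewidth at most $k$, for $k\ge2$. Then $\cM[\cK_k]$ is the set of maps of treewidth at most $k$. This sequence is large by Fact~\ref{fact:depth} and Theorem~\ref{thm:maps}(a), and it is light by Theorem~\ref{thm:maps}(c). By Proposition~\ref{prop:transfer}, $(\cC[\cK_k])$ is light, so $\gamma_k\le\gamma e^{-c/k^4}$ for large $k$. As $\gamma_k$ is nondecreasing, the lower bound on $\gamma-\gamma_k$ holds for all $k$ after decreasing $c$.

Next, let $\cD_k$ be the set of polyhedra of depth at most $k$. Write the growth constant of $\cG[\cD_k]$ as $\gamma e^{-\theta_k}$. The sequence $(\theta_k)$ is bounded, since these classes contain all forests. We claim that
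\begin{equation}\label{eq:theta}
\theta_k\le Ck^{-4}.
\end{equation}
Suppose instead that $k^4\theta_k\to\infty$ along a subsequence, and take $t_k=\theta_k/3$ along it. By Fact~\ref{fact:depth}, $\cM[\cD_k]$ contains all maps of depth at most $k$, so this sequence is large by Theorem~\ref{thm:maps}(a). Hence $(\cC[\cD_k])$ is large. As $2t_k<\theta_k$, the last claim of Proposition~\ref{prop:transfer} shows that it is light. Then $(\cM[\cD_k])$ is light as well, which contradicts Theorem~\ref{thm:maps}(b). This proves~\eqref{eq:theta}.

By Fact~\ref{fact:depth}, the graphs of $\cG[\cD_k]$ have treewidth at most $3k+1$. Thus $\gamma-\gamma_{3k+1}\le Ck^{-4}$, and the upper bound follows by monotonicity.\qed

\begin{remark}
The bound obtained in the first step is uniform in the number of vertices. With Theorem~\ref{thm:GN}, it shows that a uniform connected planar graph on $n$ vertices has treewidth at most $k$ with probability at most $Cn^{3/2}\exp(-cn/k^4)$, for all $n,k\ge1$.
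\end{remark}

\subsection{Proof of Theorem~\ref{thm:minor}}
We use two results of Robertson, Seymour and Thomas~\cite{RST}. A planar graph with no $k\times k$ grid minor has treewidth at most $6k$, and a planar graph with $h$ vertices is a minor of the $14h\times14h$ grid. With Theorem~\ref{thm:main}, they give (1) and the lower bound in (3). The $k\times k$ grid has treewidth $k$, so graphs of treewidth at most $k-1$ exclude it. This gives the upper bound in (3).

For (2), write $h=3m$. The graph $H$ is a polyhedron made of $m$ disjoint nested triangles. A path of its quadrangulation between the innermost and the outermost face visits a vertex of each triangle, so $\dep(H)\ge2m$. If a planar graph has an $H$ minor, then so does one of its $3$-connected components, which has depth at least $2m$ by Fact~\ref{fact:depth}. Hence $\cG[\cD_{2m-1}]$ excludes $H$, and (2) follows from~\eqref{eq:theta}.\qed

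\end{document}
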